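\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\fg{\mathfrak g}\newcommand\fl{\mathfrak l}\newcommand\fa{\mathfrak a}
\newcommand\fh{\mathfrak h}\newcommand\fm{\mathfrak m}\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}\newcommand\fr{\mathfrak r}\newcommand\fk{\mathfrak k}
\newcommand\ff{\mathfrak f}\newcommand\fz{\mathfrak z}\newcommand\fd{\mathfrak d}
\newcommand\cR{\mathcal R}\newcommand\eps{\varepsilon}
\newcommand\la{\langle}\newcommand\ra{\rangle}
\newcommand\ast{\fa_{\rm st}}
\DeclareMathOperator\ad{ad}\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Span{span}\DeclareMathOperator\tr{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\begin{document}
\title{Pseudo-Riemannian symmetric spaces of index three}
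\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We classify the simply connected indecomposable pseudo-Riemannian symmetric spaces of index 3 which are not semi-simple. No assumption is made on the dimension or on the transvection group. The spaces form fourteen families, and we determine the isometry classes within each family. This extends the classification in index 2 due to Kath and Olbrich, and it completes the classification of symmetric spaces of dimension at most 7. For arbitrary index $p$ we show that a non-flat indecomposable space with nilpotent transvection group has dimension at most $p(p^2+5)/3$, and that this bound is attained for every $p\ge2$.
\end{abstract}
\tableofcontents

\section{Introduction}

A simply connected pseudo-Riemannian symmetric space is determined by its symmetric triple, that is, by the Lie algebra $\fg$ of its transvection group together with an involution and an invariant scalar product. It is a product of indecomposable spaces. Those with semi-simple $\fg$ were listed by Berger \cite{B}. For the others the difficulty grows quickly with the index of the metric, the maximal dimension of a negative definite subspace.

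Index 1 was settled by Cahen and Wallach \cite{CW}. Index 2 was studied by Cahen and Parker \cite{CP1,CP2} and by Neukirchner \cite{N}, and the final list is due to Kath and Olbrich \cite{KO2}. To our knowledge no higher index has been treated completely; compare the survey \cite{KO3} and the introduction of \cite{KL}. There are results on subclasses. Triples with a three-dimensional Levi factor are classified in \cite{CP2} under a minimality condition. Solvable triples with maximal isotropic centre are classified in \cite{N} under a non-degeneracy assumption, without which the relations imposed by the Jacobi identity are left unsolved there. Kath \cite{K} determined the spaces of signature $(4,3)$ with a $G_{2(2)}$-structure.

In this paper we give the complete classification in index 3 (Theorem \ref{main}). We use the scheme of \cite{KO2}, which builds on \cite{KO1} and on unpublished ideas of B\'erard Bergery. It describes a triple by a Lie algebra with involution $\fl=\fl_+\oplus\fl_-$, an orthogonal module $\fa$ and a quadratic cohomology class. In index 3 we have $\dim\fl_-\le3$. For $\dim\fl_-\le2$ the cohomology was computed in \cite{KO2}, and only the list of modules has to be enlarged. The main work concerns $\dim\fl_-=3$.

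Several features of the answer have no counterpart in index 2. The algebra $\fl$ depends on a continuous parameter, and it may have both a Levi factor and a radical. Moreover, the quadratic equation for cocycles becomes a real restriction. For triples with maximal isotropic centre it says that certain traceless $3\times3$ matrices $\varphi_1,\dots,\varphi_k$ have a scalar sum of squares. The nilpotent members of this family already depend on at least 19 parameters. We therefore describe isomorphism classes, as is done for several families in \cite{KO2}, by explicit data modulo explicit operations.

Section \ref{S2} recalls the classification scheme. Sections \ref{S3} and \ref{S4} determine the Lie algebras and the modules, and Section \ref{S5} the cohomology classes. Section \ref{S6} contains the classification and the dimension bound for nilpotent triples (Theorem \ref{nil}). This bound is our only result for index greater than 3, where the classification remains open.

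\section{Symmetric triples and quadratic extensions}\label{S2}

Involutions are denoted by $\theta$ and their eigenspaces by the subscripts $\pm$. Elements of these eigenspaces are called even and odd. A \emph{symmetric triple} is a real Lie algebra $\fg$ with an invariant scalar product and an isometric involutive automorphism such that $\fg_+=[\fg_-,\fg_-]$. Its index is that of $\fg_-$. The triple is determined by the curvature tensor $\cR(v_1,\dots,v_4)=\la[v_1,v_2],[v_3,v_4]\ra$ on $\fg_-$. An algebraic curvature tensor arises in this way if and only if it is annihilated by all the endomorphisms $\cR(v_1,v_2)$.

Let $\fl$ be a Lie algebra with involution. We put $T=\fl_-$ and $\fl'=[\fl,\fl]$, and we always assume $\fl_+=[T,T]$. A \emph{module} is a semi-simple $\fl$-module $(\rho,\fa)$ with an invariant scalar product and a compatible isometric involution. Its \emph{index} is that of $\fa_-$, and it is \emph{Euclidean} if the index is $0$. A quadratic cocycle is an even pair $(\alpha,\gamma)\in C^2(\fl,\fa)\oplus C^3(\fl)$ with $d\alpha=0$ and $d\gamma=\frac12\la\alpha\wedge\alpha\ra$. Its class $[\alpha,\gamma]$ consists of the pairs
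\begin{equation}\label{gauge}
\big(\alpha+d\tau,\ \gamma+d\sigma+\la(\alpha+\tfrac12d\tau)\wedge\tau\ra\big),\qquad \tau\in C^1(\fl,\fa)_+,\ \sigma\in C^2(\fl)_+ .
\end{equation}
It defines a Lie algebra $\fd_{\alpha,\gamma}=\fl^*\oplus\fa\oplus\fl$ with the natural involution and scalar product. Here $\fl^*$ is a coadjoint ideal commuting with $\fl^*\oplus\fa$, and
\begin{equation}\label{br}
\begin{gathered}
{}[L,L']=\gamma(L,L',\cdot)+\alpha(L,L')+[L,L']_\fl,\\
[L,A]=\rho(L)A-\la A,\alpha(L,\cdot)\ra,\qquad [A,A']=\la\rho(\cdot)A,A'\ra .
\end{gathered}
\end{equation}

Let $R_0=\fl$, and let $R_k$ be the smallest ideal in $R_{k-1}$ such that $R_{k-1}/R_k$ is a semi-simple $\fl$-module. Then $\rho(R_1)=0$. Let $\alpha_0$ be the component of $\alpha$ in $\fa^\fl$ with respect to $\fa=\fa^\fl\oplus\rho(\fl)\fa$. The class $[\alpha,\gamma]$ is \emph{admissible} if the following conditions hold. They depend only on the class.
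\begin{itemize}
\item[$(T)$] $\fa^\fl_+=\alpha_0(\ker([\cdot,\cdot]:\Lambda^2T\to\fl_+))$.
\item[$(A_0)$] There is no $0\ne K\in\fz(\fl)\cap\ker\rho$ such that, for some $A\in\fa$, $\zeta\in\fl^*$ and all $L$, we have $\alpha(L,K)=\rho(L)A$ and $\gamma(L,K,\cdot)=-\la A,\alpha(L,\cdot)\ra+\zeta([L,\cdot])$.
\item[$(A_k)$] ($k\ge1$) There is no ideal $0\neq\fk\subset R_k$, semi-simple as an $\fl$-module, with linear maps $\Phi_1:\fk\to\fa$, $\Phi_2:\fk\to R_k^*$ such that for all $L\in\fl$, $K\in\fk$

(i) $\alpha(L,K)=\rho(L)\Phi_1K-\Phi_1[L,K]$,

(ii) $\gamma(L,K,\cdot)=-\la\Phi_1K,\alpha(L,\cdot)\ra+(\Phi_2K)([L,\cdot])+\Phi_2[L,K]$ on $R_k$.
\item[$(B_k)$] ($k\ge0$) Certain $\theta$-invariant submodules $\mathfrak b_k\subset\fa$ are non-degenerate. We have $\mathfrak b_0=\alpha_0(\ker([\cdot,\cdot]:\Lambda^2\fl\to\fl))$. The definition of the others will not be needed.
\end{itemize}
A class is \emph{decomposable} if it is a sum of classes pulled back from the summands of a non-trivial decomposition $(\fl,\fa)=(\fl_1,\fa_1)\oplus(\fl_2,\fa_2)$.

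\begin{theo}[{\cite[Sections 4--6]{KO2}}]\label{scheme}
The symmetric triples $\fg$ without simple ideals are, up to isomorphism, exactly the $\fd_{\alpha,\gamma}$ with admissible $[\alpha,\gamma]$. For such a class, $\fl^*$ is a canonical isotropic ideal containing $\fz(\fg)\cap[\fg,{\rm rad}\,\fg]$, and the index of $\fg$ is $\dim T+{\rm index}\,\fa$. The triple is indecomposable if and only if the class is. Two triples are isomorphic if and only if some isomorphism of the pairs $(\fl,\fa)$, compatible with involutions and scalar products, identifies their classes.
\end{theo}

An indecomposable triple which is not semi-simple has no simple ideals. The automorphisms of $\fl$ generated by $\theta$ and $\exp(\ad\fl_+)$ lift to automorphisms of $\fd_{\alpha,\gamma}$. Together with the maps induced on $\fa$ they therefore fix every class, and we call them \emph{trivial}.

\begin{lm}\label{tools}
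\begin{enumerate}
\item Let $\alpha$ be an even cocycle. Classes $[\alpha,\gamma]$ exist if and only if $\la\alpha\wedge\alpha\ra$ is exact. They form an affine space over $H^3(\fl)_+/([\alpha]\cup H^1(\fl,\fa)_+)$.
\item It suffices to test $(A_k)$, $k\ge1$, on minimal $\theta$-invariant ideals. If $R_k=\R K$ is a central line, then $(A_k)$ fails if and only if $\alpha(\cdot,K)=\rho(\cdot)A$ for some $A$.
\item If $\fa$ is Euclidean and $\dim\fa^\fl_+\le1$, then all $(B_k)$ hold.
\item Let $\fa$ be Euclidean and $\alpha_0=\sum\alpha^i\otimes A_i$, where the $\alpha^i$ are independent in $H^2(\fl)$ and each $A_i$ is even or odd. Suppose the even $A_i$ span the right-hand side of $(T)$. Then $(T)$ holds and no trivial submodule splits off if and only if the $A_i$ span $\fa^\fl$. If $\dim T=3$, any other decomposition requires an odd central element of $\fl$ outside $\fl'$.
\end{enumerate}
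\end{lm}
\begin{proof}
1. This is immediate from \eqref{gauge}.

2. The set of ideals for which (i) and (ii) are solvable is closed under $\theta$, under passing to smaller ideals, and under direct sums. If $R_k=\R K$ is central and (i) holds, then (ii) reads $0=\la A,\rho(L)A\ra$, which is true.

3. The radical of a $\theta$-invariant submodule is a $\theta$-invariant isotropic submodule, so its odd part vanishes. Hence $T$ annihilates it, and it lies in $\fa^\fl_+$. This space has no non-zero null vectors.

4. A non-degenerate $\theta$-invariant subspace of $\fa^\fl$ splits off if and only if it is orthogonal to all $A_i$. If $\fl$ decomposes and $\dim T=3$, one summand is an odd line.
\end{proof}
The hypotheses of 3 and 4 will be visible from the normal forms in Sections \ref{S52}--\ref{S56}. There we use these two assertions without further comment.

\section{Lie algebras with involution and three-dimensional odd part}\label{S3}

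For a non-degenerate symmetric form $g$ on $\R^n$, $n=2,3$, let $\fs(g)=\mathfrak{so}(g)\oplus\R^n$ be the semi-simple Lie algebra with odd part $\R^n$ and
\[ [[t,t'],t'']=g(t',t'')t-g(t,t'')t'. \]
It is compact for $g<0$, and $\theta$ is a Cartan involution for $g>0$. Every semi-simple $\fl$ with $\dim T\le3$ has this form. Indeed, the Killing form defines a non-flat Einstein metric on the associated symmetric space, and in dimension at most 3 such a metric has constant curvature.

In the following list $X,Y,E$ are odd, $Z,F$ are even, $\eps=\pm1$, and brackets which are not displayed vanish. Three-dimensional Lie triple systems were classified by Bouetou and Figula \cite{Bo,F1,F2}. We give a direct proof, because we also have to control even central elements.

\begin{pr}\label{algebras}
If $\dim T=3$ and $\fl$ carries an admissible class, then $\fl$ belongs to exactly one of the following types.
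\begin{enumerate}
\item[(a)] $\fl'=\fl_+$.
\item[(b)] $\ff_5$: $[X,Y]=Z$, $[X,Z]=E$, $[X,E]=F$; or $\ff_4=\ff_5/\R F$.
\item[(c)] $[X,E]=F$, $[X,F]=\eps E$, $[X,Y]=Z$, where $Z=0$ is allowed.
\item[(d)] $[X,E]=F$, $[X,F]=\eps E$, $[E,F]=Y$.
\item[(e)] $\fl_C=\R X\ltimes(U\oplus XU)$, where $U=\R^2$ is odd, $U\oplus XU$ is abelian, and $\ad_X^2|_U=C$. Here $|\det C|=1$, and $C$ is unique up to conjugacy.
\item[(f)] $\fs(g)$ with $n=3$.
\item[(g)] $\fs\oplus\R W$, where $\fs=\fs(g)$, $n=2$, and $W$ is odd.
\item[(h)] $\fs\ltimes\fr$, with $\fs$ as in (g) and $\fr$ the adjoint module with involution $-\theta_\fs$.
\item[(i)] $\mathfrak{sl}(2,\R)\ltimes\R^2$, with the involution induced by ${\rm diag}(1,-1)$.
\end{enumerate}
\end{pr}
\begin{proof}
Let $\fl$ be solvable. Its roots vanish on $\fl'\supset\fl_+$, so some $0\ne X\in T$ is annihilated by no non-zero root. In the Fitting decomposition $\fl=\fh\oplus\fm$ of $\ad X$ both summands are $\theta$-invariant, $\fh$ is nilpotent, and $\fm\subset\fl'$. Since $\ad X$ interchanges $\fm_+$ and $\fm_-$, we have $\dim\fm\in\{0,2,4\}$.

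\emph{Let $\fm=0$.} The $k$-th quotient of the lower central series has parity $(-1)^k$, and the first has dimension at least 2. So either (a) holds, or the odd quotients have dimensions $2,1,0,\dots$. In the second case choose generators $X,Y$ such that $Z=[X,Y]$ commutes with $Y$. By the Jacobi identity $E=[X,Z]$ commutes with $Y$ as well. This gives (b).

\emph{Let $\dim\fm=2$.} After scaling $X$ we have $\fm=\Span(E,F)$ with $[X,E]=F$, $[X,F]=\eps E$. The algebra $\fh$ acts on $\fm$ through the roots, so $\fh_-=\Span(X,Y)$ with $[Y,\fm]=0$. Since $\fh_+=\R[X,Y]$, the algebra $\fh$ is abelian or Heisenberg. The odd element $[E,F]$ commutes with $X$ and lies in $\fl'$, so it is a multiple of $Y$. If it vanishes we get (c). Otherwise $[X,Y]=0$, and we get (d).

\emph{Let $\dim\fm=4$.} Then $\fh_-=\R X$, and $\fn=\fl'=\fm\oplus\fh_+$ is nilpotent. The action of $X$ on $\fn/\fn'$ is invertible. If $\fn'_-\ne0$, then $\dim\fn/\fn'=2$, and $\fn'/[\fn,\fn']$ is an odd line annihilated by $X$. This contradicts $\fh_-=\R X$. So $\fn'$ is an even ideal, hence central and equal to $\fh_+$. If $\fn'=0$ we get (e).

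Otherwise $\fn'=\R Z$, because $\dim\fl_+\le3$. The bracket on $\fm$ is then $\omega\otimes Z$ with an even $X$-invariant 2-form $\omega\neq0$. Invariance gives $\omega(Xu,Xu')=-\omega(Cu,u')$ for $u,u'\in\fm_-$, where $C=\ad_X^2|_{\fm_-}$. Hence $C$ is scalar and $\omega$ is non-degenerate. Let $\alpha$ be a cocycle. The cocycle identity on $\fm$ reads $\omega\wedge\alpha(Z,\cdot)=0$, so $\alpha(Z,\fm)=0$. The identity on $(X,\fm,\fm)$ shows that the invariant element $\omega\otimes\alpha_0(Z,X)$ lies in the image of the semi-simple action of $X$. So it vanishes. Thus $\alpha(\cdot,Z)=\rho(\cdot)A$ for some $A$. Since $R_2=\R Z$, Condition $(A_2)$ fails.

Finally let $\fl=\fs\ltimes\fr$ be a $\theta$-invariant Levi decomposition with $\fs\ne0$. If $\dim\fs_-=3$, then $\fl_+=[T,T]$ forces $\fr=0$. Otherwise $\fr_-=\R W$ and $\fr_+=[\fs_-,W]$. Then $\fr$ is an irreducible $(\fs,\theta)$-module of dimension at most 3, and in particular abelian. The dimensions $1,3,2$ give (g), (h), (i).
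\end{proof}

\section{Orthogonal modules}\label{S4}

If $\fl$ is solvable, then $\rho$ factors through $\fl/\fl'$. By \cite[Proposition 7.1]{KO2}, $\rho(\fl)\fa$ is an orthogonal sum of modules of two kinds, which are unique up to isomorphism:
\begin{itemize}
\item two-dimensional ones, with weights $\pm\lambda$ or $\pm i\lambda$ and a positive or negative odd line;
\item four-dimensional ones of index 1, with weights $\pm\lambda\pm i\lambda'$.
\end{itemize}
Here $\lambda,\lambda'$ are non-zero real linear forms on $\fl/\fl'$. A Euclidean module is thus given by $\fa^\fl$ and a finite family of real or imaginary weights, taken up to sign. Up to automorphisms of $\fa$, a system of odd vectors in an isotypic component is determined by its Gram matrix.

Now let $\fs=\fs(g)$. Let $\ast=\R\oplus\R^n$ be its defining representation, with positive odd part $\R$, and let $\bar\fa_{\rm st}$ be the same module with the opposite scalar product. Put $\gamma_\fs=\kappa_\fs([\cdot,\cdot],\cdot)$, where $\kappa_\fs$ is the Killing form.

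For $n=2$ and indefinite $g$ we have $\fs=\mathfrak{sl}(2,\R)$ and $\fs_+=\R H$. Let $V(k,\pi,\delta)$ be the irreducible module of dimension $2k+1$ whose odd part is the sum of the weight spaces of weight $2j$, $j\equiv\pi\bmod2$, and whose zero weight line has sign $\delta$. Let $V'(k)$ be the tensor product of the $2k$-dimensional representation and a trivial plane. Both factors carry a symplectic form and an anti-symplectic involution.

The next lemma extends the description of Euclidean modules for $n=2$ in \cite{CP2,KO2}.

\begin{lm}\label{mod}
Consider modules of $\fs=\fs(g)$ with $\fa^\fs=0$.
\begin{enumerate}
\item If $g$ is indefinite, the Euclidean modules are the multiples of $\ast$.
\item Let $g$ be definite, and put $K=SU(2)$ for $n=2$ and $K=SU(2)^2$ for $n=3$. The Euclidean modules correspond bijectively to the real representations of $K\rtimes\la\theta\ra$ without $K$-fixed vectors. The modules of index 1 are the sums of $\bar\fa_{\rm st}$ and a Euclidean module.
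\item If $n=2$ and $g$ is indefinite, the modules of index 1 are the sums of a multiple of $\ast$ and exactly one of
\[V(1,0,-),\quad V(2,0,+),\quad V(3,0,+),\quad V(1,1,\pm),\quad V(2,1,\pm),\quad V'(1).\]
\item $H^3(\fs)_+=\R\gamma_\fs$. The group ${\rm Aut}(\fs,\theta)$ fixes $\gamma_\fs$ and the isomorphism classes of all these modules.
\end{enumerate}
\end{lm}
\begin{proof}
Suppose first that $\fs_+$ acts trivially on $\fa_-$. For $t,t'\in\fs_-$ the operator $\rho(t)\rho(t')|_{\fa_-}$ is then symmetric and $\fs_+$-invariant in $(t,t')$. So it equals $g(t,t')J$ for some endomorphism $J$. Applying $[[t,t'],t'']$ to $\fa_-$ gives $\rho(\fs_-)(J-1)=0$. Hence $J=1$ and $\fa\cong\fa_-\otimes\ast$. If $g$ is indefinite, $\fs_+$ is spanned by elements that are diagonalisable over $\R$ in every representation of $\fs$. They act trivially on a Euclidean $\fa_-$. This proves 1.

For 2, the duality $\fa\mapsto i\fa_+\oplus\fa_-$ reduces us to $g<0$. Diagonalise the scalar product with respect to a positive definite one that is invariant under $K\rtimes\la\theta\ra$. This gives a decomposition into definite irreducible summands, unique up to isomorphism by Sylvester's law. A summand with one-dimensional odd part is $\ast$ or $\bar\fa_{\rm st}$ by the first paragraph.

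For 3, write $\fa$ as a sum of irreducible representations tensored with multiplicity spaces. For odd-dimensional representations the multiplicity space is pseudo-Euclidean with an isometric involution. For even-dimensional ones it is symplectic with an anti-symplectic involution. So $\fa$ is uniquely a sum of modules $V(k,\pi,\delta)$ and $V'(k)$. Each pair of opposite non-zero weights in $\fa_-$ contributes 1 to the index, and the list follows.

For 4, $H^3(\fs)_+$ is the space of $\theta$-invariant, $\fs$-invariant symmetric forms, and these are determined by their restriction to $\fs_-$. For $n=2$ the indecomposable modules are distinguished by the signatures of $\fa_\pm$. For $n=3$ and definite $g$, all automorphisms of $(\fs,\theta)$ are trivial. For indefinite $g$ use 1.
\end{proof}

\section{Admissible classes for $\dim\fl_-=3$}\label{S5}

In this section $\dim T=3$ and $\fa$ is Euclidean. Each proposition lists the data of all indecomposable triples with the given $\fl$. It also lists \emph{operations}. Two data give isomorphic triples if and only if they are related by these operations and an isomorphism of modules. An operation coming from an automorphism $S$ of $\fl$ also replaces $\rho$ by $\rho\circ S$. We write $x,y,z,e,f$ for the basis dual to $X,Y,Z,E,F$, and omit $\wedge$ between these forms.

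\subsection{The case $\fl'=\fl_+$}

Here it is more convenient to specify the curvature tensor. Consider
\begin{itemize}
\item linearly independent matrices $\varphi_1,\dots,\varphi_k\in\mathfrak{sl}(3,\R)$, $0\le k\le8$,
\item a symmetric $3\times3$ matrix $Q$,
\item non-zero quadratic forms $q_j=\eps_j\lambda_j^2$ on $\R^3$, $j=1,\dots,n$, with $\eps_j=\pm1$ and $n\ge0$.
\end{itemize}
Let $V=\R^{3*}\oplus\R^k\oplus\R^n\oplus\R^3$, where the outer summands are isotropic and dually paired and the middle ones are Euclidean. Let $a_i,u_j$ be the coordinates on $\R^k,\R^n$, and put $\varphi(v)=\sum a_i(v)\varphi_i$. For $v_1,\dots,v_4\in V$ with components $t_1,\dots,t_4\in\R^3$ put $\xi=t_1\times t_2$, $\xi'=t_3\times t_4$ and
\begin{equation}\label{curv}
\begin{split}
\cR(v_1,\dots,v_4)={}&\xi^\top Q\xi'+\xi^\top\big(\varphi(v_4)t_3-\varphi(v_3)t_4\big)+\xi'^\top\big(\varphi(v_2)t_1-\varphi(v_1)t_2\big)\\
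&-\textstyle\sum_j\eps_j(\lambda_j\wedge u_j)(v_1,v_2)\,(\lambda_j\wedge u_j)(v_3,v_4).
\end{split}
\end{equation}
Let $\mathcal G=\{\sum_i(\varphi_iK_i-K_i\varphi_i^\top)\mid K_i^\top=-K_i\}$. We call the datum \emph{split} if there is $0\ne w\in\R^3$ such that all $\varphi_i$ have image in $\R w$, $Q\in\R ww^\top+\mathcal G$, and the $\lambda_j$ with $\lambda_j(w)\ne0$ are mutually proportional.

\begin{pr}\label{Pa}
The triples of type (a) are given by the tensors \eqref{curv} for the non-split data with
\begin{equation}\label{sq}\varphi_1^2+\dots+\varphi_k^2\in\R\cdot{\rm Id}.\end{equation}
The operations are the action of $O(k)$ on $(\varphi_i)$, permutations of the $q_j$, adding an element of $\mathcal G$ to $Q$, and, for $S\in GL(3,\R)$,
\[\varphi_i\mapsto\det S\cdot S^{-1}\varphi_iS,\qquad Q\mapsto(\det S)^2S^{-1}QS^{-\top},\qquad q_j\mapsto q_j\circ S .\]
\end{pr}
\begin{proof}
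\emph{Shape of $\cR$.} Since $\fl$ is nilpotent, we may assume that $\alpha$ has values in $\fa^\fl$. By \eqref{br}, $T^*$ is central and $[\fa_-,\fa_-]=0$. Up to symmetries, the remaining components of $\cR$ are its restriction to $T$ and
\[\cR(t,t',t'',A)=\la\alpha([t,t'],t''),A\ra,\qquad \cR(t,A,t',A')=\la\rho(t)A,\rho(t')A'\ra .\]
This is \eqref{curv} with $\R^k=\fa^\fl_-$. The Bianchi identity is equivalent to $\tr\varphi_i=0$. A linear relation among the $\varphi_i$ would give a flat factor.

\emph{Shears.} By a shear we mean an isometry of $V$ inducing the identity on the quotients of the flag $\R^{3*}\subset(\R^{3*})^\perp\subset V$. It replaces $a_i,u_j$ by $a_i+\tau_i$, $u_j+\tau_j'$ with linear forms $\tau_i,\tau'_j$ on $\R^3$. The new tensor again has the form \eqref{curv} if and only if $\lambda_j\wedge\tau'_j=0$ for all $j$. In that case the only change is
\begin{equation}\label{shear}
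Q\longmapsto Q+\textstyle\sum_i(\varphi_i[\tau_i]-[\tau_i]\varphi_i^\top),
\end{equation}
where $[\tau]$ is the skew matrix of $\tau\times\cdot$. The same calculation applies to infinitesimal shears.

\emph{The Jacobi identity.} The endomorphism $\cR(v_1,v_2)$ is an infinitesimal shear with $\tau_j'\in\R\lambda_j$ and $\tau_i=\varphi_i^\top\xi$. For traceless $\varphi$ we have $[\varphi^\top\xi]=-\varphi[\xi]-[\xi]\varphi^\top$. By \eqref{shear}, all $\cR(v_1,v_2)$ annihilate $\cR$ if and only if $J=\sum\varphi_i^2$ satisfies $JK=KJ^\top$ for all skew $K$. This means that $v^\top JKv=0$ for all $v$ and $K$, which is \eqref{sq}. The resulting algebra $\fg$ is solvable, because $\fg_+$ consists of infinitesimal shears and $[\fg'_-,\fg'_-]=0$.

\emph{Indecomposability.} A split datum decomposes along $\R^3=T_1\oplus\R w$, where $T_1$ is the kernel of the $\lambda_j$ with $\lambda_j(w)\neq0$, or any complement of $\R w$ if there are none. Conversely, let the datum be non-split, and let $v$ be central. Then \eqref{curv} gives $u_j(v)=0$. If $v$ had a component $w\ne0$ in $\R^3$, a shear would move $v$ to $w$, and $\cR(w,\cdot,\cdot,\cdot)=0$ would make the datum split. So $w=0$, and then $\varphi(v)=0$ gives $a_i(v)=0$. Hence the centre is $\R^{3*}$.

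A maximal isotropic centre of a solvable triple is the odd part of the canonical ideal, by Theorem \ref{scheme}. So our triple is of type (a). If it decomposed, the factors would have maximal isotropic centres of dimensions 2 and 1. The first step of the proof applies to both factors. It produces a split datum for $V$, and by the next step this datum would be related to the given one by the operations. This is impossible, since the operations preserve splitness.

\emph{Isomorphisms.} An isomorphism preserves the centre $\R^{3*}$. So it is the product of a shear and an element of $GL(3,\R)\times O(k+n)$. Shears do not affect the components of $\cR$ with two middle arguments. Hence the orthogonal part preserves $\R^k$ and matches the $q_j$. Together with \eqref{shear} this yields exactly the listed operations.
\end{proof}

\subsection{The case $\fl=\ff_4$ or $\ff_5$}\label{S52}

\begin{pr}\label{Pb}
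The data of type (b) are
\begin{align*}
\ff_4:&\quad\alpha=xe\otimes B+yz\otimes A,&&\gamma=c\,yze,&&B\text{ even},\\
\ff_5:&\quad\alpha=xf\otimes B+yz\otimes A,&&\gamma=c\,yze-\la A,B\ra\,yef,&&B\text{ odd},
\end{align*}
where $A$ is odd, $\fa^\fl=\Span(A,B)$, $\la B,B\ra\ne0$ and $c\in\R$. The operations are, for $ar\ne0$ and $b\in\R$,
\begin{align*}
(X,Y)&\mapsto(aX,rY):&&(B,A,c)\mapsto(a^{\dim\fl-1}rB,\ ar^2A,\ a^3r^3c),\\
(X,Y)&\mapsto(X+bY,Y):&&c\mapsto c+b\big(\la A,A\ra-4\la A,B\ra^2/\la B,B\ra\big).
\end{align*}
\end{pr}
\begin{proof}
We have $H^*(\fl,\fa)=H^*(\fl)\otimes\fa^\fl$ and $dz=-xy$, $de=-xz$, $df=-xe$. This gives the following bases:
\[\begin{array}{c|l|l}
&H^2(\fl)&H^3(\fl)\\\hline
\ff_4&xe,\ yz&yze,\ xze\\
\ff_5&xf,\ yz,\ yf-ze&yze,\ xef,\ xyf\equiv-xze .
\end{array}\]
All of $H^3(\fl)$ is even. In $\ff_5$ the form $yzef$ is not exact, and only the square of $yf-ze$ contributes to it. The coefficient of $yf-ze$ in $\alpha$ is odd, so it must vanish. Thus $\alpha$ is as stated. For $\ff_4$ we have $\la\alpha\wedge\alpha\ra=0$. For $\ff_5$ we have $\frac12\la\alpha\wedge\alpha\ra=m\,xyzf=-m\,d(yef)$, where $m=\la A,B\ra$.

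The centre $\R K$ is the only minimal ideal, and it is the last non-zero $R_k$. If $B=0$, the corresponding $(A_k)$ fails by Lemma \ref{tools}. If $B\ne0$, then $\alpha(X,K)=B\in\fa^\fl$ implies all $(A_k)$. The space $[\alpha]\cup H^1(\fl,\fa)_+$ is $0$ for $\ff_4$ and $\R\,xyf$ for $\ff_5$. So the classes over $\alpha$ are obtained by adding $c'xze$, respectively $c'xef$, to the stated $\gamma$.

Automorphisms preserve $\Span(Y,E)=\{t\in T\mid[t,\fl_+]=0\}$, and $X\mapsto X+sE$ is trivial. So ${\rm Aut}(\fl,\theta)$ is generated by trivial automorphisms, the scalings $(aX,rY)$, and the maps $S:(X,Y)\mapsto(X+bY,Y+sE)$. The scalings act as stated and preserve $c'=0$. For $S$ we have
\[S^*y=y+bx,\qquad S^*e=e+sy,\qquad S^*f=f+sz,\]
while $x$ and $z$ are fixed. Thus $S^*\alpha+d\tau=\alpha$, where $\tau=sz\otimes B+be\otimes A$ for $\ff_4$ and $\tau=e\otimes(sB+bA)$ for $\ff_5$. By \eqref{gauge}, $(c,c')$ is mapped to
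\begin{align*}
&\big(c+b\la A,A\ra,\ \ c'+bc+\tfrac12b^2\la A,A\ra-s\la B,B\ra\big)&&\text{for }\ff_4,\\
&\big(c+2ms+b\la A,A\ra,\ \ c'-2mb-s\la B,B\ra\big)&&\text{for }\ff_5 .
\end{align*}
For each $b$ exactly one $s$ achieves $c'=0$. This proves the assertion.
\end{proof}

\subsection{The case $\dim\fm=2$}

We first fix notation for types (c), (d), (e). Let $\fl=\fh\oplus\fm$ be the Fitting decomposition of $\ad X$, let $D$ be the semi-simple part of $\ad X|_\fm$, and put $M=\rho(X)^2|_{\fa_-}$. Suppose $\eta:\fm_-\to\fa_-$ satisfies $M\eta=\eta D^2$. Let $j_\eta\in C^1(\fl,\fa)_+$ be the extension of $\eta$ which vanishes on $\fh$ and intertwines $D$ and $\rho(X)$. Put $k_\eta=\rho(X)j_\eta$. The $j_\eta$ and $k_\eta$ are the even and odd invariant maps $\fm\to\fa$, and
\begin{equation}\label{cup}
\la k_\eta\wedge j_{\eta'}\ra(Du,u')=\la M\eta u,\eta'u'\ra+\la M\eta u',\eta'u\ra\qquad(u,u'\in\fm_-).
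\end{equation}
If $\fm_-=\R E$, we identify $\eta$ with the vector $\eta(E)$. We let $\fa[\eps]$ be the space of those $v\in\fa_-$ with $Mv=\eps v$ and $\rho(Y)v=0$.

An automorphism permutes the roots, so it maps $X$ to $\pm X$ modulo $\R Y+\fm_-$. In type (e) the term $\R Y$ is absent. After composing with $\theta$ and an element of $\exp(\ad\fm_+)$, we may assume that the sign is $+$ and that the $\fm_-$-component is zero. The automorphism then preserves $\fh$ and $\fm$. In types (c) and (d) it has the form
\begin{equation}\label{aut}
X\mapsto X+bY,\qquad Y\mapsto rY,\qquad E\mapsto sE\qquad(rs\ne0),
\end{equation}
with $r=s^2$ in type (d). In type (e) it is an element of the centraliser of $C$ in $GL(U)$.

\begin{pr}\label{Pc}
The data of type (c) are
\[\alpha=\alpha_\fh+ef\otimes A+x\wedge k_{v(X)}+y\wedge k_{v(Y)},\qquad\gamma=\kappa\wedge ef,\]
where $A\in\fa^\fl_-$, $v\in\Hom(\fh_-,\fa[\eps])$ and $\kappa\in\fh_-^*$. If $A\ne0$, then $\kappa=0$. Otherwise $\kappa$ is taken modulo forms vanishing on $\ker v$. We require $(A,v,\kappa)\ne0$ and the following.
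\begin{itemize}
\item If $Z\ne0$: $\alpha_\fh=zx\otimes A_1+zy\otimes A_2\ne0$ with odd $A_1,A_2\perp A$, and $\fa^\fl=\Span(A,A_1,A_2)$.
\item If $Z=0$: $\alpha_\fh=xy\otimes B$ with even $B$, and $\fa^\fl=\Span(A,B)$. We exclude the data for which $B=0$, $v(Y)=0$, $\kappa(Y)=0$ and all weights not vanishing on $Y$ are mutually proportional.
\end{itemize}
The operations are the pull-backs by \eqref{aut}.
\end{pr}
\begin{proof}
The nilpotent algebra $\fh$ acts semi-simply on $\fm$ and $\fa$, and it has no cohomology in non-trivial simple modules. So $H^*(\fl,\fa)=H^*(\fh)\otimes(\Lambda\fm^*\otimes\fa)^\fh$. This gives the form of $\alpha$. It also shows that $H^3(\fl)_+$ is $\fh_-^*\wedge ef$, plus $\R\,xyz$ if $Z\ne0$.

Since $xyef$ is odd, $\la\alpha\wedge\alpha\ra=2\,ef\wedge\la A,\alpha_\fh\ra$. This form is exact only if it vanishes. The space $H^1(\fl,\fa)_+$ consists of $\fh_-^*\otimes\fa^\fl_-$ and the $j_w$, $w\in\fa[\eps]$. Cup product with $\fh^*_-\otimes A$ gives all of $\fh_-^*\wedge ef$ if $A\neq0$. Cup product with $\fh_-^*\otimes A_i$ gives $xyz$ if $\alpha_\fh\ne0$. By \eqref{cup}, $j_w$ changes $\kappa$ by a non-zero multiple of $\la v(\cdot),w\ra$. This proves the description of $\gamma$.

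We have $R_1=\fm\oplus\R Z$ and $R_2=0$. If $Z\ne0$ and $\alpha_\fh=0$, then $\fk=\R Z$ violates $(A_1)$ with $\Phi_1=\Phi_2=0$. If $Z\ne0$ and $\alpha_\fh\ne0$, then (i) is unsolvable for $\R Z$, and $(A_0)$ holds as well. Now let $\fk=\fm$. Equation (i) with $L\in\fm$ gives $A=0$. For $L\in\fh$ we take $\fh$-invariant components. Then (i) gives $v=0$, and (ii) gives $\kappa=0$. Conversely, if $(A,v,\kappa)=0$, then $\Phi_1=\Phi_2=0$ is a solution.

Let $Z=0$. The decompositions of $\fl$ are $(\R(X+bY)\ltimes\fm)\oplus\R Y$, and the class decomposes along one of them exactly in the excluded cases. If $(A_0)$ fails, then $\rho(Y)=0$, and taking invariant components as before gives $B=0$, $v(Y)=0$, $\kappa(Y)=0$. This is an excluded case. Finally, the maps \eqref{aut} preserve the normal forms.
\end{proof}

\begin{pr}\label{Pd}
The data of type (d) are $\alpha=y\wedge k_v+x\wedge k_w$ and $\gamma=0$, where $\fa^\fl=0$, $v,w\in\fa[\eps]$, $|v|=1$ and $w\perp v$. A complete set of invariants consists of $\eps$, $|w|$ and the isomorphism class of $\fa$.
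\end{pr}
\begin{proof}
The cohomology is that of the complex of $X$-invariant cochains,
\[\Lambda(x,y)\otimes\big(\fa^\fl\oplus(ef\otimes\fa^\fl)\oplus\Hom_X(\fm,\fa)\big).\]
Its differential is determined by $dy=-ef$, and it vanishes on the terms involving $\Hom_X(\fm,\fa)$. So $\alpha$ has the stated form with arbitrary $v,w$, and $H^3(\fl)=\R\,yef$. There are no even 4-forms. The only minimal ideal is $R_2=\R Y$, and the $(A_k)$ hold if and only if $v\ne0$. In that case $[\alpha]\cup j_v$ spans $H^3(\fl)$ by \eqref{cup}. The map \eqref{aut} sends $(v,w)$ to $(s^3v,\,sw+sbv)$.
\end{proof}

\subsection{The case $\fl=\fl_C$}

Fix an area form $\nu$ on $U$. Put $\mu=\frac12\tr C$ and $s_C(u,u')=\nu((C-\mu)u,u')$, which is a symmetric form. In this subsection $\rho$ stands for $\rho(X)$. Consider
\begin{itemize}
\item $B\in\fa^\fl_+$, with $B=0$ unless $C$ is scalar;
\item $\beta\in S^2U^*\otimes\fa^\fl_-$ with $\beta(Cu,u')=\beta(u,Cu')$;
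\item $P\in\fa_-\cap\rho\fa$ with $(M-2\mu)^2P=4\det C\cdot P$;
\item $\eta:U\to\fa_-$ with $M\eta=\eta D^2$, and $\sigma\in S^2U^*$.
\end{itemize}
Define $\alpha_\fm\in\Lambda^2\fm^*\otimes\fa$ by
\begin{align*}
\alpha_\fm(u,u')&=\nu(u,u')\,(B+\rho P),\\
\alpha_\fm(Xu,u')&=\beta(u,u')+s_C(u,u')P+\tfrac12\nu(u,u')MP,\\
\alpha_\fm(Xu,Xu')&=\nu(u,u')\big(-\mu B+\tfrac12\rho(M-2\mu)P\big).
\end{align*}
Let $\hat\sigma$ be the odd 2-form on $\fm$ with $\hat\sigma(Xu,u')=\sigma(u,u')$. For $\nu(u_1,u_2)=1$ put
\[\det\beta=\la\beta(u_1,u_1),\beta(u_2,u_2)\ra-|\beta(u_1,u_2)|^2,\qquad\Sigma=\R s_C+\la\beta,\fa^\fl_-\ra\subset S^2U^* .\]

\begin{pr}\label{Pe}
The data of type (e) are $\alpha=\alpha_\fm+x\wedge k_\eta$ and $\gamma=x\wedge\hat\sigma$, where $\fa^\fl$ is spanned by $B$ and the values of $\beta$,
\begin{equation}\label{quad}\det\beta+\mu\la B,B\ra=\la M(2\mu-M)P,P\ra,\end{equation}
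and one of the following holds.
\begin{enumerate}
\item $C$ is semi-simple, and $\sigma$ is taken modulo $\Sigma$ and modulo forms vanishing on $\ker\eta\times\ker\eta$. We exclude the data with $P=0$ for which some $C$-invariant subspace $0\ne U_1\subset\ker\eta$ satisfies $\beta(U_1,U)=0$ and, for some representative $\sigma$, also $\sigma(U_1,U)=0$.
\item $C=\eps+N$ with $NE_2=E_1$, $NE_1=0$ for a basis $E_1,E_2$ of $U$. Moreover $\eta=0$, $\sigma$ is taken modulo $\Sigma$, and $(P,\beta(E_1,\cdot),\sigma(E_1,E_1))\ne0$.
\item $C$ is as in 2, $\eta(E_1)\ne0$, $\eta(E_2)=0$ and $\sigma=0$.
\end{enumerate}
The operations are $(B,P,\beta,\eta,\sigma)\mapsto(\det S\cdot B,\det S\cdot P,S^*\beta,\eta S,S^*\sigma)$. Here $S$ runs through the centraliser of $C$ in cases 1 and 2, and through the non-zero scalars in case 3.
\end{pr}
\begin{proof}
\emph{Cohomology.} With superscript $X$ denoting invariants and subscript $X$ coinvariants,
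\[H^i(\fl,\fa)=(\Lambda^i\fm^*\otimes\fa)^X\oplus\ x\wedge(\Lambda^{i-1}\fm^*\otimes\fa)_X .\]
An even 2-form on $\fm$ has values $\nu w$ on $(U,U)$, $\tilde\beta+\nu w_0$ on $(XU,U)$ and $\nu w'$ on $(XU,XU)$. Here $w,w'$ are even, $w_0$ is odd, and $\tilde\beta$ is symmetric with odd values. The form is $X$-invariant if and only if
\begin{gather*}
\rho w=2w_0,\qquad\rho\tilde\beta=s_C\otimes w,\qquad\rho w_0=\mu w+w',\\
\nu(u,u')\rho w'=\tilde\beta(u,Cu')-\tilde\beta(Cu,u')+2\mu\,\nu(u,u')w_0 .
\end{gather*}
On $\fa^\fl$ the solutions are the terms with $B$ and $\beta$. On $\rho\fa$ write $w=\rho P$. The first three equations then give the terms with $P$. Since $s_C(u,Cu')-s_C(Cu,u')=2(\det C-\mu^2)\nu(u,u')$, the last equation becomes $(M-2\mu)^2P=4\det C\cdot P$.

The odd coinvariants of $\Hom(\fm,\fa)$ are represented by the $k_\eta$. For semi-simple $C$ these are independent and all $j_\eta$ are closed. In the Jordan case $\ad X|_\fm=D(1+\frac\eps2N)$, so that
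\begin{equation}\label{dj}dj_\eta=-\tfrac\eps2\,x\wedge k_{\eta N}.\end{equation}
Then we can normalise $\eta(E_2)=0$, and $j_\eta$ is closed if and only if $\eta(E_1)=0$.

The eigenvalues of $D$ on $\Lambda^3\fm^*$ are non-zero. Hence products of $D$-invariant cochains have no component in $\Lambda^3\fm^*$ or $x\wedge\Lambda^3\fm^*$. So $\la\alpha\wedge\alpha\ra$ lies in $\Lambda^4\fm^*$, and it is exact only if it is zero. On $(u_1,u_2,Xu_1,Xu_2)$, half of it equals
\[\la w,w'\ra-\det\tilde\beta-|w_0|^2 .\]
Using $\det s_C=\det C-\mu^2$ and the equation for $P$, we find that this vanishes if and only if \eqref{quad} holds.

The odd 2-forms on $\fm$ are the bilinear forms on $U$, and the images of even 2-forms under $X$ span $\R\nu+\R s_C$. So $H^3(\fl)_+=S^2U^*/\R s_C$. Cup product with $x\otimes\fa^\fl_-$ gives $\la\beta,\fa^\fl_-\ra$. Cup product with the closed $j_{\eta'}$ is given by \eqref{cup}. For semi-simple $C$ it yields, modulo $s_C$, the forms vanishing on $\ker\eta\times\ker\eta$. In the Jordan case with $\eta\ne0$ it leaves only the invariant $\sigma(E_1,E_1)$.

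\emph{Admissibility.} We have $\fz(\fl)=0$ and $R_1=\fm$. The minimal $\theta$-invariant ideals are $\fk=U_1\oplus XU_1$, where $U_1$ is a minimal $C$-invariant subspace. Equation (i) for $L\in\fm$ says that $P=0$, $B=0$ and $\beta(U_1,U)=0$. Here $B=0$ follows from the other two conditions and \eqref{quad}. The invariant component of (i) for $L=X$ says that $\eta(U_1)=0$.

Let $C$ be semi-simple, so that $R_2=0$. In the excluded cases $\Phi_1=\Phi_2=0$ solves (i) and (ii). Conversely, suppose these equations are solvable. Adding a multiple of $s_C$, we may assume that $\hat\sigma$ is $X$-invariant. The invariant component of (ii) for $L=X$ reads $\hat\sigma(K,\cdot)=-\la\Phi_1K,k_\eta(\cdot)\ra$, with invariant $\Phi_1$. If $\eta=0$, this gives $\sigma(U_1,U)=0$. If $\eta\ne0$, then $U_1=\ker\eta$ and $\sigma(U_1,U_1)=0$, so that $\sigma$ is equivalent to $0$. In both cases the datum is excluded.

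In the Jordan case $U_1=\R E_1$, $R_2=\fk$ and $R_3=0$. By restriction, $(A_2)$ implies $(A_1)$. Given (i), Equation (ii) of $(A_2)$ amounts to $\sigma(E_1,E_1)=0$. So the class is admissible if and only if $(P,\beta(E_1,\cdot),\eta,\sigma(E_1,E_1))\ne0$.

\emph{Automorphisms.} The centraliser of $C$ preserves the normal forms, except in the Jordan case with $\eta\ne0$. There it is generated by scalars and the maps $1+tN$. Such a map adds $t\,x\wedge k_{\eta N}$ to $\alpha$. By \eqref{dj} this term is removed by $\tau=2\eps t\,j_\eta$. By \eqref{gauge} and \eqref{cup}, $\sigma(E_1,E_1)$ then changes by $4t|\eta(E_1)|^2$. So exactly one $t$ achieves $\sigma=0$, and only the scalars remain.
\end{proof}

\subsection{The non-solvable cases}\label{S56}

For $\fl=\fs(g)\oplus\R W$ we need the following Euclidean modules $\fa(k,r)$, on which $\rho(W)^2=r\ne0$ and $\fa_+=\rho(W)\fa_-$. For $k=0$ the odd part is a line and $\fs$ acts trivially. For $k\ge1$ we require that $rg$ be positive definite. Then $\fs(rg)$ is $\mathfrak{sl}(2,\R)$ with a Cartan involution. The odd part is its irreducible representation $\pi$ of dimension $k+1$, with the scalar product for which even elements are skew and odd elements symmetric. We let $\fs_+$ act by $\pi$, and $t\in\fs_-$ by $r^{-1}\rho(W)\pi(t)$.

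\begin{pr}\label{Pf}
For types (f)--(i) we have $\gamma=c\gamma_\fs$ with $c\in\R$. The remaining data are as follows, where $\fa'$ is any Euclidean $\fs$-module without invariants, extended by zero to the radical.
\begin{enumerate}
\item[(f)] $\fa=\fa'$, $\alpha=0$.
\item[(g)] $g$ is definite, $\fa=\fa'\oplus\bigoplus_i\fa(k_i,r_i)$ with some $k_i\ge1$, and $\alpha=0$.
\item[(h)] $g$ is definite and $\fa=\fs\oplus\fa'$. The summand $\fs$ has involution $\theta_\fs$ and carries $\pm\kappa_\fs$, positive on $\fs_-$. The form $\alpha:\Lambda^2\fr\to\fs$ is the Lie bracket of $\fs$.
\item[(i)] $\fa=\R A\oplus\fa'$, where $A$ is an odd invariant unit vector, and $\alpha=\det_{\R^2}\otimes A$.
\end{enumerate}
The only operation is multiplication of all $r_i$ in (g) by a common positive number.
\end{pr}
\begin{proof}
By \cite{HS}, $H^*(\fl,\fa)=H^*(\fs)\otimes H^*(\fr,\fa)^\fs$, where $\fr$ is the radical. Hence $H^3(\fl)_+=\R\gamma_\fs$. Note here that $\Lambda^3\fr^*$ is odd in (h). In (f) and (g) we have $H^2(\fl,\fa)=0$ and $R_1=0$. With Lemma \ref{mod} this settles (f).

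In (g) the operator $\rho(W)^2$ is self-adjoint on $\fa_-$ and commutes with $\fl$. Consider an eigenspace with eigenvalue $r\ne0$. On it, $\fs_+$ and the symmetric operators $\rho(W)\rho(t)$, $t\in\fs_-$, define a representation of $\fs(rg)$. If this representation is non-trivial, $\theta$ is a Cartan involution of $\fs(rg)$. So $\fa$ is a sum of an $\fs$-module and modules $\fa(k,r)$. The class is indecomposable if and only if $\fa^\fl=0$ and some $k_i\geq1$, and then $(A_0)$ holds. Scaling $W$ gives the stated operation.

In (h) and (i) we have $H^2(\fl,\fa)=\Hom_\fs(\Lambda^2\fr,\fa)$. Both $\la\alpha\wedge\alpha\ra$ and $[\alpha]\cup H^1(\fl,\fa)_+$ vanish, since $\fr$ has no even forms of degree 3 or 4. Moreover $R_1=\fr$ and $R_2=0$, and $(A_1)$ holds if and only if $\alpha\ne0$. In (i), $\Lambda^2\fr$ is an odd trivial module. In (h) it is $(\fs,\theta_\fs)$, which by Lemma \ref{mod} embeds into a Euclidean module only for definite $g$. In both cases a scaling of $\fr$ normalises $\alpha$.

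Every $\theta$-invariant Levi factor equals $\exp(\ad u)\fs$ for a unique $u\in\fr$, and uniqueness forces $u$ to be even. So, modulo trivial automorphisms, every automorphism preserves $\fs$. By Lemma \ref{mod} it then fixes $c$ and the isomorphism class of $\fa$.
\end{proof}

\section{The classification result}\label{S6}

\begin{theo}\label{main}
Up to isomorphism, the indecomposable symmetric triples of index 3 which are not semi-simple are exactly those in the following list. Two of them are isomorphic if and only if they belong to the same item and the same $(\fl,\theta)$, and their data are related by the stated operations and an isomorphism of modules. In item 6 only the operations on the curvature data are used.

\medskip\noindent
{\rm I.} $\dim\fl_-=1$ and $\fa$ has index $2$.
\begin{enumerate}
\item $\fl=\R$, $\fa^\fl=0$, $\alpha=0$, $\gamma=0$. The operations are the pull-backs by $GL(1,\R)$.
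\end{enumerate}
{\rm II.} $\dim\fl_-=2$ and $\fa$ has index $1$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\fl=\R^2$, $\alpha=xy\otimes B$, $\gamma=0$, and $\fa^\fl=\R B$ is even. If $B=0$, the weights do not lie in the union of the complexifications of two lines in $\fl^*$. The operations are the pull-backs by $GL(2,\R)$.
\item $\fl=\{[X,Y]=Z\}$, $\alpha=zx\otimes A_1+zy\otimes A_2\ne0$, $\gamma=0$, and $\fa^\fl=\Span(A_1,A_2)$ is odd. The operations are the pull-backs by $GL(\fl_-)={\rm Aut}(\fl,\theta)$.
\item $\fl=\{[X,E]=F,\ [X,F]=\eps E\}$, $\alpha=x\wedge k_v+ef\otimes A$, $\gamma=c\,xef$, and $\fa^\fl=\R A$ is odd. The odd vector $v$ satisfies $Mv=\eps v$ and is zero or non-null. We have $c=\pm1$ if $(v,A)=0$, and $c=0$ otherwise. The operations are $(v,A)\mapsto(sv,s^2A)$, $s\ne0$.
\item $\fl=\fs(g)$ with $n=2$, $\fa$ is one of the modules of index 1 in Lemma \ref{mod}, $\alpha=0$, and $\gamma=c\gamma_\fs$ with $c\in\R$. There are no operations.
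\end{enumerate}
{\rm III.} $\dim\fl_-=3$ and $\fa$ is Euclidean.
\begin{enumerate}\setcounter{enumi}{5}
\item $\fl'=\fl_+$, with the data and operations of Proposition \ref{Pa}.
\item $\fl=\ff_4$ or $\ff_5$, with those of Proposition \ref{Pb}.
\item $\fl$ is of type (c), with those of Proposition \ref{Pc}.
\item $\fl$ is of type (d), with those of Proposition \ref{Pd}.
\item $\fl=\fl_C$, with those of Proposition \ref{Pe}.
\item[11.--14.] $\fl$ is of type (f), (g), (h), (i), respectively, with those of Proposition \ref{Pf}.
\end{enumerate}
\end{theo}
\begin{proof}
We apply Theorem \ref{scheme}. If $\fl=0$, an indecomposable triple is one-dimensional. So $1\le\dim T\le3$, and $\fa$ has index $3-\dim T$.

For $\dim T\le2$, \cite[Propositions 7.2--7.7 and Lemma 7.1]{KO2} determine the algebras $\fl$, their automorphisms and the admissible indecomposable classes. These results hold for modules of arbitrary index, and the classes are those displayed in items 1--5. (The vector $\alpha(Y,Z)$ in Proposition 7.3 there is our $A$. It is odd, as in Theorem 7.1 there.) In items 1--3 the full automorphism group acts as stated. In item 4 the automorphisms are, modulo trivial ones, the maps $E\mapsto sE$. They send $(v,A,c)$ to $(sv,s^2A,s^2c)$. Item 5 follows from Lemma \ref{mod}.

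For $\dim T=3$, combine Proposition \ref{algebras} with Section \ref{S5}.
\end{proof}

After possibly reversing the sign of the metric, a space of dimension at most 7 has index at most 3. Hence we obtain the following.

\begin{co}
Theorem \ref{main} and the lists in \cite{B,CW,KO2} contain, up to the sign of the metric, all non-flat simply connected indecomposable pseudo-Riemannian symmetric spaces of dimension at most 7.
\end{co}

The largest nilpotent triples in Theorem \ref{main} occur in item 6, with $k=8$ and $n=0$. They have $\dim\fg_-=14$. The tensor $\sum\varphi_i\otimes\varphi_i$ is then a positive definite element of the 36-dimensional space $S^2\mathfrak{sl}(3,\R)$, and \eqref{sq} imposes at most 8 linear conditions on it. The $O(3)$-invariant tensors are solutions. So these triples depend on at least $36-8-9=19$ parameters. The bound 14 has an analogue in every index.

\begin{theo}\label{nil}
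A non-abelian nilpotent indecomposable symmetric triple of index $p$ satisfies $\dim\fg_-\le p(p^2+5)/3$. Equality occurs for every $p\ge2$.
\end{theo}
\begin{proof}
Write $\fg=\fd_{\alpha,\gamma}$ as in Theorem \ref{scheme}, and put $k=\dim T\le p$. The module $\fa$ is semi-simple and $\fl$ acts nilpotently, so $\rho=0$. The subspace $\mathfrak b_0$ is non-degenerate. The component of $\alpha$ in $\mathfrak b_0^\perp$ vanishes on $\ker[\cdot,\cdot]$ and is therefore exact. By indecomposability $\fa=\mathfrak b_0$.

Consequently $A\in\fa_-$ is determined by the odd cocycle $\la\alpha,A\ra$, and hence by the trilinear form $\la\alpha([t,t'],t''),A\ra$ on $T$. This form belongs to the space $\mathcal A(T)$ of trilinear forms which are skew in the first two arguments and have vanishing cyclic sum. We have $\dim\mathcal A(T)=k(k^2-1)/3$. So $\dim\fg_-\le2k+k(k^2-1)/3\le p(p^2+5)/3$.

For the second assertion let $T=\R^p$, and give $\mathcal A=\mathcal A(T)$ an $O(p)$-invariant Euclidean scalar product. On $T^*\oplus\mathcal A\oplus T$ consider the curvature tensor whose only non-zero components, up to symmetries, are $\cR(t,t',t'',A)=A(t,t',t'')$. As in Proposition \ref{Pa}, the endomorphisms $\cR(v_1,v_2)$ are infinitesimal shears. The tensor $\cR(v_1,v_2)\cdot\cR$ depends only on the $T$-components of $v_1,v_2$, and it is a curvature tensor on $T$. We thus get an $O(p)$-equivariant map from $\Lambda^2T$ to the space of curvature tensors on $T$. The scalar, traceless Ricci and Weyl modules do not contain $\Lambda^2T$, so this map is zero.

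Hence $\cR$ defines a symmetric triple of index $p$. It is nilpotent, since it is graded with $T$, $\mathcal A$, $T^*$ in degrees $1,3,5$. For $p\ge2$ its centre is $T^*$, so it has no flat factor. The function $p\mapsto p(p^2+5)/3$ is strictly superadditive on positive integers. By the first part of the proof the triple is therefore indecomposable.
\end{proof}

\begin{thebibliography}{KO3}
\bibitem[B]{B} M. Berger, \emph{Les espaces sym\'etriques non compacts}. Ann. Sci. \'Ecole Norm. Sup. \textbf{74} (1957), 85--177.
\bibitem[Bo]{Bo} T. B. Bouetou, \emph{Classification of solvable 3-dimensional Lie triple systems}. arXiv:math/0305050.
\bibitem[CP1]{CP1} M. Cahen, M. Parker, \emph{Sur des classes d'espaces pseudo-riemanniens sym\'etriques}. Bull. Soc. Math. Belg. \textbf{22} (1970), 339--354.
\bibitem[CP2]{CP2} M. Cahen, M. Parker, \emph{Pseudo-Riemannian symmetric spaces}. Mem. Amer. Math. Soc. \textbf{24} (1980), no. 229.
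\bibitem[CW]{CW} M. Cahen, N. Wallach, \emph{Lorentzian symmetric spaces}. Bull. Amer. Math. Soc. \textbf{76} (1970), 585--591.
\bibitem[F1]{F1} \'A. Figula, \emph{3-dimensional Bol loops corresponding to solvable Lie triple systems}. arXiv:1506.09139.
\bibitem[F2]{F2} \'A. Figula, \emph{3-dimensional Bol loops as sections in non-solvable Lie groups}. arXiv:1507.00124.
\bibitem[HS]{HS} G. Hochschild, J.-P. Serre, \emph{Cohomology of Lie algebras}. Ann. of Math. \textbf{57} (1953), 591--603.
\bibitem[K]{K} I. Kath, \emph{Indefinite symmetric spaces with $G_{2(2)}$-structure}. arXiv:1111.1394.
\bibitem[KL]{KL} I. Kath, M. Lyko, \emph{Pseudo-Riemannian symmetric spaces of signature $(2,2)$}. arXiv:2405.00501.
\bibitem[KO1]{KO1} I. Kath, M. Olbrich, \emph{Metric Lie algebras and quadratic extensions}. arXiv:math/0312243.
\bibitem[KO2]{KO2} I. Kath, M. Olbrich, \emph{On the structure of pseudo-Riemannian symmetric spaces}. Transform. Groups \textbf{14} (2009), 847--885. Statement numbers refer to the 2004 preprint, arXiv:math/0408249.
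\bibitem[KO3]{KO3} I. Kath, M. Olbrich, \emph{The classification problem for pseudo-Riemannian symmetric spaces}. arXiv:math/0612101.
\bibitem[N]{N} Th. Neukirchner, \emph{Solvable pseudo-Riemannian symmetric spaces}. arXiv:math/0301326.
\end{thebibliography}
\end{document}
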